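\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=*,label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{situation}[equation]{Situation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\Frob}{\mathrm{Frob}_q}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title[Independence of $\ell$ up to Tate twist]
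{Dwork modules for every $\ell$: Independence of $\ell$ for Frobenius eigenvalues up to Tate twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be an affine local complete intersection over a finite field
which is quasi-finite over a torus. Every sufficiently small affine
open subset of a smooth variety is of this kind. We prove that the
Frobenius eigenvalues of the compactly supported $\ell$-adic cohomology
of $Z$, taken up to Tate twist, do not depend on $\ell$ and agree with
those of rigid cohomology: they are exactly the reciprocal zeros and
poles of the zeta function of $Z$. The lowest eigenvalue in each twist
class is never canceled, and the sum of the Betti numbers is at most
$6^{\dim Z}$ times the total degree of the zeta function. We deduce
that the divisibility of an exponential sum on $Z$ is equivalent to the
divisibility of its cohomology, and we prove an analogous independence
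theorem over local fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a variety over the field $\Fq$ of characteristic $p$. For a
prime $\ell$, write $\Hc^i(Z)_\ell$ for its compactly supported
$\ell$-adic cohomology if $\ell\neq p$, and for its compactly supported
rigid cohomology if $\ell=p$. Each of these theories factors the zeta
function \cite{SGA45,ELS}:
\begin{equation}\label{eq:trace}
 \zeta_Z(t)=\prod_i\det\bigl(1-t\,\Frob\mid\Hc^i(Z)_\ell\bigr)^{(-1)^{i+1}}.
\end{equation}
This paper studies how far the factorization depends on $\ell$.

\subsection{Independence of $\ell$}
Each factor in \eqref{eq:trace} is expected to be independent of
$\ell$. For smooth proper varieties this is due to Deligne \cite{Weil2}
and Katz--Messing \cite{KM}, and for the intersection cohomology of
proper varieties (with $\ell\neq p$) to Gabber \cite{Fujiwara}. In both
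cases purity rules out cancellation between the factors. For open or
singular varieties the question is a long-standing problem; see
\cite{Katz,Illusie,vDdB}. An eigenvalue could occur for one prime,
cancel in \eqref{eq:trace}, and be absent for another prime.

Wan and Zhang \cite{WZ} found a way to control the canceled eigenvalues
when $\ell=p$. Using Dwork's complex, they showed that every Frobenius
eigenvalue of the rigid cohomology of an affine variety is a Tate twist
of a reciprocal zero or pole of one of finitely many auxiliary zeta
functions. They expected the same for $\ell\neq p$, because the
eigenvalues should be motivic. A statement of this kind gives only an
upper bound, since the auxiliary zeta functions have other zeros and
poles as well. It therefore cannot show that two cohomology theories
have the same eigenvalues. Our first theorem does show this, up to Tate
twist, for a class of varieties containing a basis of the Zariski
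topology of every smooth variety.

\begin{definition}
A variety has \emph{enough units} if it admits a quasi-finite morphism
to $\Gm^n$ for some $n$. We call it \emph{lci} if it is equidimensional
and, Zariski locally, a set-theoretic complete intersection in a smooth
variety.
\end{definition}

Hypersurfaces and complete intersections in a torus, with arbitrary
singularities, are affine lci varieties with enough units. So are
complements of hypersurfaces in a torus. Every point of every variety
has an open neighborhood with enough units, since $\mathbf{A}^n$ is
covered by translates of $\Gm^n$.

Write $\Sp_\ell(Z)$ for the set of Frobenius eigenvalues of
$\Hc^*(Z)_\ell$, and $\Sp_\zeta(Z)$ for the set of reciprocal zeros and
poles of $\zeta_Z$. A \emph{twist class} is a set of the form
$\lambda q^{\mathbf Z}$. An element $\lambda$ of a finite set $\Sigma$
is \emph{lowest} if $q^{-k}\lambda\notin\Sigma$ for all $k\geq1$. Put
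\[
 P_Z(t)=\prod_{\lambda\text{ lowest in }\Sp_\zeta(Z)}
 (1-\lambda t)^{|\operatorname{ord}_{t=1/\lambda}\zeta_Z(t)|}.
\]
This polynomial is determined by point counts. Its reciprocal roots are
algebraic integers and form a Galois stable multiset, so
$P_Z\in\mathbf Z[t]$.

\begin{theorem}[Independence of $\ell$ up to Tate twist]\label{thm:main}
Let $Z$ be an affine lci variety of dimension $m$ over $\Fq$ with
enough units. Let $\ell$ be any prime, possibly equal to $p$.
\begin{enumerate}
\item A twist class meets $\Sp_\ell(Z)$ if and only if it meets
$\Sp_\zeta(Z)$. In particular, the set of Frobenius eigenvalues up to
Tate twist is independent of $\ell$.
\item The lowest elements of $\Sp_\ell(Z)$ are the reciprocal roots of
$P_Z$. They occur only in $\Hc^m(Z)_\ell$, and have the same
multiplicities there as in $P_Z$.
\item Every eigenvalue of $\Hc^{m+j}(Z)_\ell$ is of the form
$q^k\lambda$, where $\lambda$ is a reciprocal root of $P_Z$ and
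$j\leq k\leq(m+j)/2$.
\end{enumerate}
\end{theorem}

There is no hypothesis on $p$, on the dimension, or on the behavior of
$Z$ at infinity. Example~\ref{ex:needed} shows that (1) fails if one
drops either the units or the equidimensionality.

\subsection{Visibility of Frobenius eigenvalues}
Cancellation can still occur among the eigenvalues which are not lowest.
The next theorem bounds it in terms of the dimension alone. For a twist
class $\Omega$, let $d_\Omega$ be the number of reciprocal zeros and
poles of $\zeta_Z$ in $\Omega$, and let $b_{\Omega,\ell}$ be the number
of eigenvalues of $\Hc^*(Z)_\ell$ in $\Omega$, both counted with
multiplicity.

\begin{theorem}[Bounded cancellation]\label{thm:bounded}
Let $Z$ be as in Theorem~\ref{thm:main}. For every twist class $\Omega$
and every prime $\ell$,
\[
 d_\Omega\leq b_{\Omega,\ell}\leq 6^m d_\Omega .
\]
In particular, $\sum_i\dim\Hc^i(Z)_\ell$ is at most $6^m$ times the
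total degree of $\zeta_Z$.
\end{theorem}

For varieties without enough units we obtain a one-sided statement, in
which a single zeta function serves for all $\ell$.

\begin{corollary}\label{cor:open}
Let $X$ be an lci variety over $\Fq$, and let $Y\subset X$ be any
nowhere dense closed subset. There is a dense affine open subset
$U_0\subset X$ with the following property. For every dense affine open
$U\subset U_0$ and every prime $\ell$, each element of
$\Sp_\ell(X)\cup\Sp_\ell(Y)$ is a Tate twist of a reciprocal root of
$P_U$.
\end{corollary}

Over a local field one expects the Weil group representation on each
cohomology group to be independent of $\ell$. Our method gives the
following.

\begin{theorem}\label{thm:local}
Let $K$ be a nonarchimedean local field with residue field $\Fq$, and
let $Z$ be an affine lci variety over $K$ with enough units. For
$\ell\neq p$, choose an isomorphism
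$\overline{\mathbf Q}_\ell\simeq\mathbf C$. The set of irreducible
constituents of the representation of the Weil group $W_K$ on
$\Hc^*(Z_{\overline K},\overline{\mathbf Q}_\ell)$, taken up to Tate
twist, is independent of $\ell$ and of the chosen isomorphism.
\end{theorem}

\subsection{Divisibility of Frobenius eigenvalues}
Because of cancellation, a divisibility theorem for point counts does
not formally imply one for cohomology. The cohomological forms of the
Ax--Katz theorem in \cite{EK,WZ,WZ2} thus needed their own proofs. On
varieties with enough units the implication is automatic.

Let $\psi$ and $\chi$ be an additive and a multiplicative character of
$\Fq$. For a regular function $g$ and a unit $h$ on $Z$, put
\[
 S_s=\sum_{z\in Z(\mathbf F_{q^s})}
 \chi\bigl(\mathrm N_{\mathbf F_{q^s}/\Fq}h(z)\bigr)\,
 \psi\bigl(\mathrm{Tr}_{\mathbf F_{q^s}/\Fq}g(z)\bigr).
\]
Let $\mathcal E=g^*\cL_\psi\otimes h^*\cL_\chi$ be the corresponding
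rank one sheaf, or isocrystal if $\ell=p$.

\begin{theorem}\label{thm:div}
Let $Z$ be as in Theorem~\ref{thm:main}, and let $c\geq0$ be rational.
The following are equivalent, divisibility being understood in the ring
of algebraic integers.
\begin{enumerate}
\item $S_s$ is divisible by $q^{cs}$ for all $s\geq1$.
\item For one prime $\ell$, the eigenvalues of $\Hc^*(Z,\mathcal E)$
are divisible by $q^c$.
\item For every prime $\ell$ and every $j\geq0$, the eigenvalues of
$\Hc^{m+j}(Z,\mathcal E)$ are divisible by $q^{c+j}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of the full conjecture. We do not prove that
the individual factors in \eqref{eq:trace}, or the individual Betti
numbers, are independent of $\ell$, even for $Z$ as in
Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
The proofs rest on a substitute for Dwork's space of power series which
exists for every $\ell$, namely the cohomology of $Z$ with coefficients
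in polynomials in the logarithms of the units. These coefficients are
familiar from Beilinson's construction of unipotent nearby cycles
\cite{Beilinson}. For $\ell\neq p$, the vanishing theorem we need is a
unipotent form of the exactness of the Mellin transform, due to Gabber
and Loeser \cite{GL}. We give a direct proof which also covers
$\ell=p$. Over $\mathbf C$, the same vanishing underlies the linear
resolutions of Eisenbud--Popescu--Yuzvinsky \cite{EPY} and the Betti
number inequalities of Liu--Maxim--Wang \cite{LMW}. The idea of
recovering a Fredholm determinant from zeta functions, and comparing it
with cohomology, comes from Wan \cite{Wan} and Wan--Zhang \cite{WZ}.
What we add is a Fredholm determinant which dominates the cohomology of
$Z$ for all $\ell$ and is determined by $\zeta_Z$ itself.
\end{remark}

Section~\ref{sec:log} introduces the logarithm sheaves and proves the
vanishing theorem. Section~\ref{sec:dwork} constructs the Dwork module
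and computes its eigenvalues. Theorems~\ref{thm:main},
\ref{thm:bounded}, \ref{thm:local} and Corollary~\ref{cor:open} are
proved in Section~\ref{sec:indep}, and Theorem~\ref{thm:div} in
Section~\ref{sec:div}.

\subsection*{Notation and conventions}
A variety is a separated scheme of finite type over a field. Frobenius
means geometric Frobenius. We put $E=\overline{\mathbf Q}_\ell$, extend
scalars in cohomology to $E$, and fix an embedding
$\overline{\mathbf Q}\subset E$. Frobenius acts on $E(-1)$ by $q$. Once
$\ell$ is fixed we omit it from the notation. For Laurent series with
integer coefficients, $A\leq B$ is meant coefficientwise.

\section{Logarithm sheaves and a vanishing theorem}\label{sec:log}

For $\ell\neq p$, a \emph{sheaf} is a constructible $E$-sheaf. For
$\ell=p$ we work in Abe's category of holonomic complexes with
Frobenius structure and coefficients in $E$, and a \emph{sheaf} is an
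object in the heart of the constructible t-structure
\cite[\S1.3]{Abe}. We use sheaves only on quasi-affine varieties, which
are realizable. On a smooth variety the lisse sheaves are then the
overconvergent F-isocrystals. The compactly supported cohomology of
this theory agrees with rigid cohomology \cite{AL}.

We need the following standard properties. See \cite{SGA45,BBD} for
$\ell\neq p$, and \cite[\S\S1.1--1.5]{Abe}, \cite[\S1]{AC} for $\ell=p$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Pullback, and tensor product with a lisse sheaf, are exact. A
sheaf whose fibers at all closed points vanish is zero. Every sheaf is
lisse on the strata of a finite partition into smooth locally closed
subvarieties.
\item The functors $Rf_!$ are compatible with composition and base
change, and satisfy the projection formula and excision.
\item On a variety of dimension $d$, the spaces $\Hc^i$ of a sheaf are
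finite dimensional and vanish for $i\notin[0,2d]$. Poincar\'e duality
holds for lisse sheaves on smooth curves.
\item The perverse t-structure is Zariski local. A lisse sheaf on a
smooth $d$-dimensional variety, shifted by $[d]$, is perverse. If $j$
is an affine open immersion, then $j_!$ is t-exact. If $Z$ is affine and
$\mathcal K\in{}^{\mathrm p}D^{\geq0}(Z)$, then
$\Hc^i(Z,\mathcal K)=0$ for $i<0$.
\end{enumerate}
By (S1), a morphism of sheaves is zero if it is zero on all closed
fibers.

We first recall the vanishing below the middle degree.

\begin{lemma}\label{lem:artin}
Let $Z$ be an affine lci variety of dimension $m$. Let $\mathcal E$ be
the constant sheaf or, more generally, $g^*\cL_\psi\otimes h^*\cL_\chi$.
Then $\Hc^i(Z,\mathcal E)=0$ for $i<m$.
\end{lemma}

\begin{proof}
By (S4) it suffices to show that
$\mathcal E[m]\in{}^{\mathrm p}D^{\geq0}(Z)$, which is a local
question. We may thus assume that $Z$ is cut out set-theoretically by
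$r$ functions on a smooth variety of dimension $m+r$. After shrinking,
$g$ and $h$ extend to a function and a unit on this variety. Hence
$\mathcal E[m+r]$ is the restriction of a perverse sheaf.

Let $\iota$ be the inclusion of the zero locus of one function, and $j$
the inclusion of its complement. If
$\mathcal K\in{}^{\mathrm p}D^{\geq0}$, the triangle
$j_!j^*\mathcal K\to\mathcal K\to\iota_*\iota^*\mathcal K$ and (S4)
give $\iota^*\mathcal K\in{}^{\mathrm p}D^{\geq-1}$. Apply this $r$
times.
\end{proof}

\begin{construction}[Logarithm sheaves]\label{con:log}
Let $x$ be the coordinate on $\Gm$. Its Kummer class defines an
extension of lisse sheaves
\[
 0\to E\to\cL_2\to E(-1)\to0.
\]
For $\ell=p$, this is the F-isocrystal with basis $1,\log x$, where
$\nabla\log x=dx/x$ and Frobenius sends $\log x$ to $q\log x$. For
$k\geq1$ put $\cL_k=\operatorname{Sym}^{k-1}\cL_2$. One should think of
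it as the space of polynomials in $\log x$ of degree less than $k$.

Multiplication by $1\in\cL_2$ gives inclusions
$\cL_k\subset\cL_{k+1}$, with quotient $E(-k)$. The projection
$\cL_2\to E(-1)$ extends to a derivation of the symmetric algebra,
namely differentiation with respect to $\log x$. It gives exact
sequences
\begin{equation}\label{eq:derivative}
 0\to E\to\cL_{k+1}\to\cL_k(-1)\to0,
\end{equation}
compatible with the inclusions. All direct limits below are taken along
these inclusions.
\end{construction}

\begin{lemma}\label{lem:curve}
Let $\cG$ be a sheaf on $\Gm$ of generic rank at most $r$. For every
$k\geq1$, the map
\[
 \Hc^2(\Gm,\cG\otimes\cL_k)\to\Hc^2(\Gm,\cG\otimes\cL_{k+r})
\]
is zero.
\end{lemma}

\begin{proof}
By excision we may replace $\Gm$ by a dense open subset $W$ on which
$\cG$ is lisse. In the rest of the proof we work geometrically: over an
algebraic closure if $\ell\neq p$, and without Frobenius structures if
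$\ell=p$.

We claim that the only nonzero lisse subobjects of $\cL_s|_W$ are
$\cL_1,\dots,\cL_s$. Put $\cL_0=0$. For $j\geq2$, the quotient
$\cL_j/\cL_{j-2}$ is a twist of $\cL_2$. It does not split on $W$,
because the Kummer class of $x$ has nonzero residue at $0$. A simple
subobject lying in $\cL_j$ but not in $\cL_{j-1}$, with $j\geq2$, would
split it. So every nonzero subobject contains $\cL_1$. The same argument
applies to each $\cL_s/\cL_i$, and the claim follows by induction.

Consequently the lisse subobjects of $\cL_{k+r}^\vee|_W$ also form a
chain. The one of rank $r$ is the kernel of
$\cL_{k+r}^\vee\to\cL_k^\vee$. By Poincar\'e duality, the transpose of
the map in the lemma is
\[
 \operatorname{Hom}_W(\cG,\cL_{k+r}^\vee)\to
 \operatorname{Hom}_W(\cG,\cL_k^\vee).
\]
The image of a morphism $\cG\to\cL_{k+r}^\vee$ has rank at most $r$, so
it lies in this kernel.
\end{proof}

The next theorem says that logarithms remove all compactly supported
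cohomology above the middle degree. Write $\cL_k^{\boxtimes n}$ for the
external tensor power of $\cL_k$ on $\Gm^n$.

\begin{theorem}[cf.~\cite{GL}]\label{thm:vanishing}
Let $\cF$ be a sheaf on $\Gm^n$ which vanishes outside a closed subset
$S$ of dimension at most $e$. Then
\[
 \varinjlim_k\Hc^i(\Gm^n,\cF\otimes\cL_k^{\boxtimes n})=0
 \qquad\text{for }i>e.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let
$\pi\colon\Gm^n\to\Gm^{n-1}$ forget the last coordinate $x_n$, and put
\[
 \mathcal R^b_k=R^b\pi_!(\cF\otimes x_n^*\cL_k).
\]
By base change, $\mathcal R^b_k=0$ unless $b\in\{0,1,2\}$. The
projection formula gives spectral sequences
\[
 E_2^{ab}=\Hc^a\bigl(\Gm^{n-1},\mathcal R_k^b\otimes
 \cL_{k'}^{\boxtimes(n-1)}\bigr)\Longrightarrow
 \Hc^{a+b}\bigl(\Gm^n,\cF\otimes
 (\cL_{k'}^{\boxtimes(n-1)}\boxtimes\cL_k)\bigr),
\]
functorial in $k$ and $k'$. Direct limits are exact, and the diagonal
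$k=k'$ is cofinal. So it suffices to show that
$\varinjlim_{k,k'}E_2^{ab}=0$ for $a+b>e$.

The sheaf $\mathcal R^0_k$ vanishes outside the closure of $\pi(S)$,
which has dimension at most $e$. By induction,
$\varinjlim_{k'}E_2^{a0}=0$ for $a>e$ and each fixed $k$.

Let $S'$ be the set of points whose whole fiber under $\pi$ lies in
$S$. It is closed because $\pi$ is open, and $\dim S'\leq e-1$ if it is
nonempty. Over a point outside $S'$, the restriction of $\cF$ to the
fiber has finite support. Hence $\mathcal R_k^1$ vanishes outside $S'$.
By induction, $\varinjlim_{k'}E_2^{a1}=0$ for $a>e-1$ and each fixed $k$.

Finally, let $r$ bound the dimensions of the fibers of $\cF$. By
Lemma~\ref{lem:curve} and base change, the morphism
$\mathcal R^2_k\to\mathcal R^2_{k+r}$ is zero on all closed fibers,
hence zero. Thus $\varinjlim_kE_2^{a2}=0$ for all $a$ and $k'$.
\end{proof}

\section{The Dwork module}\label{sec:dwork}

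In this section we attach to $Z$ one infinite dimensional space with a
Frobenius action. Its eigenvalues can be read off from the $L$-function,
and they dominate the eigenvalues of every cohomology group.

\begin{situation}\label{sit}
Let $Z$ be a variety over $\Fq$ of dimension at most $m$, let
$x=(x_1,\dots,x_n)\colon Z\to\Gm^n$ be quasi-finite, and let $\cF$ be a
sheaf on $Z$ such that $\Hc^i(Z,\cF)=0$ for $i<m$.
\end{situation}

\begin{notation}\label{not:series}
Fix $\lambda\in E^\times$. Let $V$ be an increasing union of finite
dimensional Frobenius modules, and write $V_\gamma$ for its generalized
$\gamma$-eigenspace. We put
\[
 [V]_\lambda=\sum_{k\in\mathbf Z}\dim(V_{q^k\lambda})\,u^k
\]
whenever this lies in $\mathbf Z(\!(u)\!)$. It is additive in exact
sequences, and $[V(-1)]_\lambda=u[V]_\lambda$. In Situation~\ref{sit},
define
\[
 e_\lambda(u)=\sum_{j\geq0}(-1)^j[\Hc^{m+j}(Z,\cF)]_\lambda,
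 \qquad
 D_\lambda(u)=\frac{e_\lambda(u)}{(1-u)^n}\in\mathbf Z(\!(u)\!).
\]
Let $L(t)=\prod_i\det(1-t\,\Frob\mid\Hc^i(Z,\cF))^{(-1)^{i+1}}$ be the
$L$-function of $\cF$. The coefficient of $u^k$ in $e_\lambda$ is the
order of $L(t)^{(-1)^{m+1}}$ at $t=(q^k\lambda)^{-1}$. Thus $e_\lambda$
and $D_\lambda$ are determined by $L(t)$, $m$ and $n$.
\end{notation}

\begin{construction}[Dwork module]
For $I\subset\{1,\dots,n\}$, set
\[
 M_I^i=\varinjlim_k\Hc^i\Bigl(Z,\cF\otimes
 \bigotimes_{a\in I}x_a^*\cL_k\Bigr).
\]
Thus $M_\emptyset^i=\Hc^i(Z,\cF)$, and $M_I^i=0$ for $i\notin[0,2m]$.
We call $M=M^m_{\{1,\dots,n\}}$ the \emph{Dwork module}.

The coefficient sheaf at level $k$ is an iterated extension of sheaves
$\cF(-s)$ with $s\geq0$. The cokernel of its inclusion into level $k+1$
is an iterated extension of sheaves $\cF(-s)$ with $s\geq k$. Since
$\Hc^*(Z,\cF)$ has only finitely many eigenvalues, the transition maps
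are bijective on any given generalized eigenspace once $k$ is large.
Moreover, only nonnegative powers of $q$ times these finitely many
eigenvalues can occur. Hence $[M_I^i]_\lambda\in\mathbf Z(\!(u)\!)$ is
defined.
\end{construction}

\begin{lemma}\label{lem:concentrated}
In Situation~\ref{sit}, we have $M^i_{\{1,\dots,n\}}=0$ for $i\neq m$.
\end{lemma}

\begin{proof}
For $i<m$ this follows from the hypothesis on $\cF$, since the
coefficient sheaves are iterated extensions of twists of $\cF$. The
fibers of $x$ are finite, so $Rx_!\cF$ is a sheaf. It vanishes outside
the closure of $x(Z)$, which has dimension at most $m$. By the projection
formula,
\[
 M^i_{\{1,\dots,n\}}=
 \varinjlim_k\Hc^i(\Gm^n,x_!\cF\otimes\cL_k^{\boxtimes n}).
\]
This vanishes for $i>m$ by Theorem~\ref{thm:vanishing}.
\end{proof}

\begin{theorem}\label{thm:key}
In Situation~\ref{sit}, we have $[M]_\lambda=D_\lambda(u)$ for every
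$\lambda$. In particular $D_\lambda\geq0$. Moreover, for every $j\geq0$,
\begin{equation}\label{eq:domination}
 [\Hc^{m+j}(Z,\cF)]_\lambda\leq\binom nj u^jD_\lambda(u).
\end{equation}
\end{theorem}

\begin{proof}
Let $a\notin I$ and $I'=I\cup\{a\}$. Pull back \eqref{eq:derivative} by
$x_a$, tensor with $\cF\otimes\bigotimes_{b\in I}x_b^*\cL_k$, take
cohomology, and pass to the limit. This gives a long exact sequence
\[
 \cdots\to M_{I'}^{i-1}(-1)\to M_I^i\to M_{I'}^i\to
 M_{I'}^i(-1)\to\cdots,
\]
compatible with Frobenius. It implies
\begin{align}
 \sum_i(-1)^i[M_I^i]_\lambda&=(1-u)\sum_i(-1)^i[M_{I'}^i]_\lambda,
 \label{eq:euler}\\
 [M_I^i]_\lambda&\leq[M_{I'}^i]_\lambda+u[M_{I'}^{i-1}]_\lambda.
 \label{eq:step}
\end{align}
Start from $I=\emptyset$ and add the indices $1,\dots,n$ one at a time.
By Lemma~\ref{lem:concentrated}, equation \eqref{eq:euler} gives
$e_\lambda=(1-u)^n[M]_\lambda$. Inequality \eqref{eq:step} gives
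\[
 [\Hc^i(Z,\cF)]_\lambda\leq\sum_{j=0}^n\binom nj u^j
 [M^{i-j}_{\{1,\dots,n\}}]_\lambda,
\]
and only the term with $i-j=m$ can be nonzero.
\end{proof}

\begin{remark}
Let $\delta$ be Dwork's operator $\Gamma(t)\mapsto\Gamma(t)/\Gamma(qt)$.
The theorem says that the eigenvalues of $M$, with their multiplicities,
are the reciprocal zeros of $\delta^{-n}(L(t)^{(-1)^{m+1}})$. For
$Z=\Gm^n$ and $\cF=g^*\cL_\psi$, this is the Fredholm determinant of
Dwork's operator used in \cite{WZ}. This explains the name of $M$.
\end{remark}

\begin{corollary}\label{cor:lowest}
In Situation~\ref{sit}, let $\Omega$ be a twist class.
\begin{enumerate}
\item If $\Omega$ contains no reciprocal zero or pole of $L(t)$, then
it contains no eigenvalue of $\Hc^*(Z,\cF)$.
\item Otherwise, let $\lambda$ be the lowest reciprocal zero or pole in
$\Omega$. Every eigenvalue of $\Hc^{m+j}(Z,\cF)$ in $\Omega$ has the
form $q^k\lambda$ with $k\geq j$. The multiplicity of $\lambda$ in
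$\Hc^m(Z,\cF)$ is $|\operatorname{ord}_{t=1/\lambda}L(t)|$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) we have $e_\lambda=0$ for $\lambda\in\Omega$, so
$D_\lambda=0$, and \eqref{eq:domination} applies. In case (2),
$e_\lambda$ is a polynomial in $u$, so
$D_\lambda\in\mathbf Z[\![u]\!]$. By \eqref{eq:domination}, the series
$[\Hc^{m+j}(Z,\cF)]_\lambda$ involves only the powers $u^k$ with
$k\geq j$. In particular, only $\Hc^m(Z,\cF)$ contributes to the
constant term of $e_\lambda$.
\end{proof}

\section{Independence of $\ell$ and visibility}\label{sec:indep}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:artin} we are in Situation~\ref{sit} with $\cF=E$ and
$L=\zeta_Z$. Every element of $\Sp_\zeta(Z)$ lies in $\Sp_\ell(Z)$ by
\eqref{eq:trace}. Corollary~\ref{cor:lowest} now gives (1), (2), and
the inequality $j\leq k$ in (3).

The eigenvalues of $\Hc^{m+j}(Z)$ have absolute value at most
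$q^{(m+j)/2}$ under every complex embedding, by Deligne \cite{Weil2} for
$\ell\neq p$ and Kedlaya \cite{Kedlaya} for $\ell=p$. Since $\lambda$ is
a nonzero algebraic integer, it has absolute value at least $1$ under
some embedding. Hence $k\leq(m+j)/2$.
\end{proof}

To obtain a constant depending only on $m$, we use the toric form of
Noether normalization.

\begin{lemma}\label{lem:noether}
An $m$-dimensional variety with enough units admits a quasi-finite
morphism to $\Gm^m$.
\end{lemma}

\begin{proof}
Let $Z\to\Gm^n$ be quasi-finite with $n>m$. Its image lies in the zero
scheme $V$ of a nonzero Laurent polynomial $\sum_vc_vx^v$. Choose
$w\in\mathbf Z^n$ with $w_n=1$ such that the integers
$\langle w,v\rangle$, for $c_v\neq0$, are distinct. Put
$y_a=x_ax_n^{-w_a}$ for $a<n$. In the coordinates $(y,x_n)$, the terms
of the polynomial involve distinct powers of $x_n$, with coefficients
that are units on the $y$-torus. So $x_n$ and $x_n^{-1}$ are integral
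on $V$ over this torus, and $y\colon V\to\Gm^{n-1}$ is finite. Repeat
until $n=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The first inequality follows from \eqref{eq:trace}. If $d_\Omega=0$,
the second is Theorem~\ref{thm:main}(1). Otherwise let $\lambda$ be the
lowest reciprocal zero or pole in $\Omega$, and take $n=m$ by
Lemma~\ref{lem:noether}. Then $e_\lambda$ is a polynomial, and the
absolute values of its coefficients add up to $d_\Omega$. The
coefficients of $(1-u)^{-m}$ in degrees at most $s$ add up to
$\binom{m+s}{m}$. Hence the coefficients of $D_\lambda$ in degrees at
most $s$ add up to at most $d_\Omega\binom{m+s}{m}$.

By Theorem~\ref{thm:main}(3), the polynomial $[\Hc^{m+j}(Z)]_\lambda$
has degree at most $(m+j)/2$. In \eqref{eq:domination} we therefore
need only the coefficients of $D_\lambda$ in degrees at most $(m-j)/2$.
Summing over $j$ gives
\[
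 b_{\Omega,\ell}\leq d_\Omega\binom{m+\lfloor m/2\rfloor}{m}
 \sum_{j=0}^m\binom mj\leq2^{5m/2}d_\Omega\leq6^md_\Omega.\qedhere
\]
\end{proof}

The next lemma says that shrinking never loses a twist class.

\begin{lemma}\label{lem:shrink}
Let $Z$ be as in Theorem~\ref{thm:main}, and let $U\subset Z$ be a
dense affine open subset. Every twist class meeting $\Sp_\ell(Z)$ meets
$\Sp_\zeta(U)$.
\end{lemma}

\begin{proof}
Put $B=Z\smallsetminus U$, so that $\dim B\leq m-1$. The exact sequence
\[
 \Hc^i(Z)\to\Hc^i(B)\to\Hc^{i+1}(U)
\]
and Lemma~\ref{lem:artin} show that $\Hc^i(B)=0$ for $i<m-1$. Thus $Z$
and $U$ are in Situation~\ref{sit}, and so is $B$ with $m-1$ in place of
$m$. We use the same morphism to $\Gm^n$ for all three. Since
$\zeta_Z=\zeta_U\zeta_B$, and the signs attached to $m$ and $m-1$ are
opposite, the series of Notation~\ref{not:series} satisfy
\[
 D_\lambda^U=D_\lambda^Z+D_\lambda^B .
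\]
All three are nonnegative by Theorem~\ref{thm:key}. If the class of
$\lambda$ does not meet $\Sp_\zeta(U)$, then $D^U_\lambda=0$. This forces
$D_\lambda^Z=0$, so the class does not meet $\Sp_\ell(Z)$ by
\eqref{eq:domination}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
By excision,
$\Sp_\ell(Y)\subset\Sp_\ell(X)\cup\Sp_\ell(X\smallsetminus Y)$. The
variety $X\smallsetminus Y$ is lci and dense in $X$. It therefore
suffices to treat $\Sp_\ell(X)$, and then to intersect the open subsets
obtained for $X$ and for $X\smallsetminus Y$.

Cover $X$ by affine open subsets $U_1,\dots,U_s$ with enough units. We
may assume that each is dense. Indeed, if an irreducible component
misses $U_i$, we add to $U_i$ a nonempty affine open subset of that
component which has enough units and meets no other component. The union
is disjoint, so it is again affine with enough units.

For nonempty $I\subset\{1,\dots,s\}$, the intersection
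$U_I=\bigcap_{i\in I}U_i$ is affine, lci and dense, and has enough
units. Let $U_0$ be the intersection of all the $U_i$. For open subsets
$A$ and $A'$, two applications of excision give
\[
 \Sp_\ell(A\cup A')\subset
 \Sp_\ell(A)\cup\Sp_\ell(A')\cup\Sp_\ell(A\cap A').
\]
By induction, $\Sp_\ell(X)\subset\bigcup_I\Sp_\ell(U_I)$. Now apply
Lemma~\ref{lem:shrink} to each inclusion $U\subset U_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $\ell\neq p$, the logarithm sheaves are defined over $K$. The proofs
of Lemma~\ref{lem:artin} (for the constant sheaf) and of
Theorem~\ref{thm:vanishing} are geometric and apply over $\overline K$.
Thus the spaces $M_I^i$ are direct limits of finite dimensional
representations of $W_K$, and Lemma~\ref{lem:concentrated} holds.

Let $\sigma$ be an irreducible representation of $W_K$. Its twists
$\sigma(-k)$ are pairwise nonisomorphic, since their determinants
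differ. Replace $[V]_\lambda$ by the series $[V]_\sigma$ whose
coefficient of $u^k$ is the Jordan--H\"older multiplicity of
$\sigma(-k)$ in $V$. The argument of Section~\ref{sec:dwork} used only
three facts about these series: they are additive, a twist by $(-1)$
multiplies them by $u$, and the cohomology of $Z$ has finitely many
constituents. All three remain true. So Theorem~\ref{thm:key} and
Corollary~\ref{cor:lowest} hold for $[\,\cdot\,]_\sigma$. It follows
that some twist of $\sigma$ occurs in the cohomology if and only if some
twist of $\sigma$ has nonzero multiplicity in the virtual representation
\[
 \sum_i(-1)^i\,\Hc^i(Z_{\overline K},\overline{\mathbf Q}_\ell).
\]

By Grothendieck's monodromy theorem, inertia acts on each irreducible
constituent through a finite quotient. We may therefore regard the
constituents as smooth complex representations. By Vidal's theorem
\cite{Vidal} (see also \cite{Illusie}), the trace of an element of $W_K$
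on the above virtual representation is a rational number independent of
$\ell\neq p$. Linear independence of characters shows that the virtual
multiplicities depend neither on $\ell$ nor on the isomorphism with
$\mathbf C$.
\end{proof}

\begin{example}\label{ex:needed}
Let $C=\{f(z,w)=0\}\subset\mathbf A^2$ be a smooth geometrically
connected curve of positive genus, and let $\alpha$ be a Frobenius
eigenvalue of its Jacobian.

(a) Let $Z$ be the disjoint union of
$(\mathbf A^2\smallsetminus C)\times\mathbf A^1$ and the hypersurface
$\{xy=f(z,w)\}\subset\mathbf A^4$. This is a smooth affine variety of
pure dimension $3$. Over a finite extension with $Q$ elements, it has
\[
 Q\bigl(Q^2-|C(\mathbf F_Q)|\bigr)+(Q-1)Q^2+Q\,|C(\mathbf F_Q)|
 =2Q^3-Q^2
\]
points. Yet $q\alpha$ is an eigenvalue of $\Hc^4(Z)$. So the units are
needed in Theorem~\ref{thm:main}(1).

(b) Following an example in \cite{WZ}, put $C^*=C\cap\Gm^2$ and
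$Z=C^*\sqcup(\Gm^2\smallsetminus C^*)$. This is a smooth affine variety
with enough units, but it is not equidimensional. It has the zeta
function of $\Gm^2$, while $\alpha\in\Sp_\ell(Z)$.
\end{example}

\section{Divisibility of Frobenius eigenvalues}\label{sec:div}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The implication (3)$\Rightarrow$(2) follows from Lemma~\ref{lem:artin},
and (2)$\Rightarrow$(1) from the trace formula.

Assume (1). The function $L(t)=\exp(\sum_sS_st^s/s)$ is rational and has
coefficients in a cyclotomic field. Write it as
$\prod_\gamma(1-\gamma t)^{-a_\gamma}$, where the $\gamma$ are distinct
nonzero algebraic numbers and the $a_\gamma$ are nonzero integers. Then
\[
 \sum_{s\geq1}q^{-cs}S_st^s=
 \sum_\gamma a_\gamma\frac{q^{-c}\gamma t}{1-q^{-c}\gamma t}.
\]
The coefficients on the left are algebraic integers. So the series
converges on the open unit disk at every finite place, and the right
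side has no pole there. Hence every $q^{-c}\gamma$ is an algebraic
integer.

Now let $\ell$ be any prime. By Lemma~\ref{lem:artin} we are in
Situation~\ref{sit} with $\cF=\mathcal E$. By
Corollary~\ref{cor:lowest}, every eigenvalue of
$\Hc^{m+j}(Z,\mathcal E)$ equals $q^k\gamma$ for one of these $\gamma$
and some $k\geq j$. It is therefore divisible by $q^{c+j}$.
\end{proof}

\end{document}
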